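\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\iso}{\cong}
\newcommand{\Set}{\textnormal{\bf Set}}
\newcommand{\Enrich}[1]{#1{\textnormal{-Cat}}}
\newcommand{\fr}[1]{\langle #1 \rangle}
\DeclareMathOperator*{\opE}{E}

\begin{document}

\title{Lifting Multitensors by Induction on Arity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of the lifting theorem for multitensors
of Batanin, Cisinski and Weber. The lifted tensor products are defined one
arity at a time, each by a single coequaliser of finite sums of algebras for
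the unary part. No monads on categories of enriched graphs are used.
Accessibility serves only to ensure that these algebras have coequalisers, and
the lift exists and is unique whenever they do.
\end{abstract}
\maketitle
\tableofcontents

\section{Multitensors and the lifting problem}\label{sec:intro}

The lifting theorem of Batanin, Cisinski and Weber \cite{BCW11} replaces a lax
monoidal structure by one whose unary tensor product is trivial, without
changing the enriched categories. Its motivating instance starts from the lax
monoidal structure on $2$-globular sets that encodes Gray categories, and
produces the Gray tensor product of $2$-categories. Here we prove the theorem
directly from the definitions, which we now recall from \cite{BW11,BCW11}.

A \emph{multitensor} $(E,u,\sigma)$ on a category $V$ is given by functors
$E_n:V^n \to V$ for $n \geq 0$, with values written $E(X_1,\dots,X_n)$ or
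$\opE\limits_i X_i$, and natural maps
\[ u : X \to E_1X \qquad\qquad
\sigma : \opE\limits_i\opE\limits_j X_{ij} \to \opE\limits_{ij} X_{ij} \]
such that
\[ \sigma u = 1 \qquad\qquad \sigma E(u) = 1 \qquad\qquad
\sigma\sigma = \sigma E(\sigma). \]
Throughout, $E(f)$ abbreviates $E(f_1,\dots,f_k)$ when the $f_i$ are members of
a family $f$. For the empty sequence the second axiom says that
$\sigma:E_0 \to E_0$ is the identity. The \emph{unary part} $E_1$ is a monad,
and $E$ is a \emph{functor operad} when this is the identity monad. One calls
$E$ \emph{distributive} when each $E_n$ preserves coproducts in each variable,
and \emph{$\lambda$-accessible} when each $E_n$ preserves $\lambda$-filtered
colimits in each variable (equivalently, jointly). Regular cardinals are
understood to be infinite.

A \emph{$V$-graph} $A$ has a set of objects and a hom $A(a,b) \in V$ for each
pair of them. The category of $V$-graphs is denoted $\ca GV$. A \emph{path} of
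length $n \geq 0$ is a sequence of objects $a=(a_0,\dots,a_n)$, and we put
\[ A[a] = (A(a_0,a_1),\dots,A(a_{n-1},a_n)). \]
An \emph{$E$-category} is a $V$-graph with a map
$\kappa : E(A[a]) \to A(a_0,a_n)$ for each path $a$, such that $\kappa u = 1$
and $\kappa\sigma = \kappa E(\kappa)$. An \emph{$E$-functor} is a morphism $h$
of $V$-graphs with $h\kappa = \kappa E(h)$. These form the category
$\Enrich E$.

Write $R=E_1$ and $W=V^R$. Naturality of $\sigma$, and those instances of the
axioms in which the outermost $E$ is unary, give the following
(see \cite{BW11} lemma(2.7)). Each $\opE\limits_i X_i$ is an $R$-algebra via
$\sigma$, and the maps $E(f)$ and $\sigma$ are algebra maps. Each hom of an
$E$-category is an $R$-algebra via $\kappa$, and the maps $\kappa$ and the hom
maps of $E$-functors are algebra maps. So the forgetful functor
$\Enrich E \to \ca GV$ factors through $\ca GW$, and one is led to ask
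\begin{question}\label{q:lift}
Is $\Enrich E$ the category of enriched categories for some functor operad $E'$
on $W$, and does this determine $E'$?
\end{question}
The lifting theorem, which is theorem(7) of \cite{BCW11} and
theorem(\ref{thm:lift}) below, answers yes when $V$ is cocomplete and $E$ is
distributive and accessible. It goes back to \cite{BCW09} and was published in
\cite{BCW13}. The proofs in \cite{BCW11,BCW13}, besides which we know of no
essentially different one, pass from $E$ to a monad on $\ca GV$ and construct a
left adjoint to $\Enrich E \to \ca GW$ by a transfinite process. One follows
that process to see that the induced monad on $\ca GW$ is over $\Set$,
path-like, distributive and accessible, and then extracts $E'$ by means of
Weber's correspondence between such monads and multitensors \cite{Web13}.

From those papers we keep the idea that $E'(X_1,\dots,X_n)$ is the hom from $0$
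to $n$ of the free $E$-category on the sequence $(X_1,\dots,X_n)$. Our
observation is that this hom is a \emph{finite} colimit in $W$ of tensor
products of homs belonging to \emph{shorter} sequences. Thus ordinary induction
defines $E'$, its preservation properties are visible in the defining formula,
and the rest follows from freeness. Forming degree $n$ as a colimit of lower
degrees is familiar from the latching objects of Reedy theory (see \cite{Bac}
for lax diagrams). A related normalisation, for skew monoidal categories, is
due to Lack and Street \cite{LS14}. They assume that tensoring on one side
preserves the coequalisers involved, whereas $E$ need preserve none.

Section(\ref{sec:free}) constructs the free $E$-categories on sequences, and
section(\ref{sec:lifting}) deduces the theorem. Apart from elementary category
theory, the only other ingredient is the classical fact that the algebras of an
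accessible monad on a cocomplete category have coequalisers. We apply it once,
to $R$, and prove it in appendix(\ref{sec:coeq}).

\section{Free enriched categories on sequences}\label{sec:free}

Until theorem(\ref{thm:lift}) we assume only that \emph{$V$ has coproducts,
$E$ is distributive, and $W$ has coequalisers}. Recall that $W \to V$ creates
colimits of any shape that $V$ has and $R$ preserves. In particular it creates
coproducts, so $W$ is cocomplete.

The idea is seen in low arities. For algebras $X$ and $Y$, the lifted tensor
product $P(X,Y)$ is the coequaliser in $W$ of the maps
$E(RX,RY) \rightrightarrows E(X,Y)$ given by substitution and by the algebra
structures. Next, $P(X,Y,Z)$ must receive a map from $E(P(X,Y),Z)$, which need
not be a quotient of $E(X,Y,Z)$. But this object is already available, as is
$E(X,P(Y,Z))$, and so we simply add both to the generators.

Let $x=(X_1,\dots,X_n)$ be a sequence of $R$-algebras. A \emph{block} of $x$ is
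a subsequence $(X_{i+1},\dots,X_j)$, taken together with its position
$0 \leq i \leq j \leq n$. A \emph{partition} $(x_i)$ of $x$ expresses it as a
concatenation $x_1 \cdots x_k$ of blocks, and is \emph{reduced} when no block
is empty. The empty sequence has one reduced partition, with $k=0$. A
\emph{double partition} $(x_{ij})$ is a partition $(x_i)$ together with a
partition of each $x_i$, and is reduced when all of these are.

\begin{lemma}\label{lem:P}
There are functors $P_n:W^n \to W$ with $P_0=E_0$ and $P_1=1_W$, and for each
partition a map $c : E(Px_1,\dots,Px_k) \to Px$ natural in $x$, with the
following properties.
\begin{enumerate}
\item[(a)] For $k=1$ the map $c$ is the algebra structure of $Px$, and for
every double partition one has
\begin{equation}\label{eq:assoc}
c\sigma = cE(c) : \opE\limits_i\opE\limits_j Px_{ij} \to Px.
\end{equation}
\item[(b)] If $V$ has colimits of shape $J$ and all the $E_n$ preserve them in
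each variable, then so do all the $P_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Reduced partitions.} For $k=0$ let $c$ be the identity of $E_0$, and for
$k=1$ let it be the algebra structure. Let $x$ have length $n \geq 2$, and
suppose $P$ and $c$ defined for shorter sequences. Define $Px$, and the maps
$c$ with $k \geq 2$, by the coequaliser
\begin{equation}\label{eq:def}
\coprod_{(x_{ij})} \opE\limits_i\opE\limits_j Px_{ij}
\;\; \overset{\sigma}{\underset{E(c)}{\rightrightarrows}} \;\;
\coprod_{(x_i)} \opE\limits_i Px_i
\;\; \xrightarrow{\;\;c\;\;} \;\; Px
\end{equation}
in $W$. The sums are over the reduced double partitions and the reduced
partitions of $x$ that have at least two blocks $x_i$. Thus every block
occurring is shorter than $x$, and the diagram is defined and functorial in
$x$. Equation (\ref{eq:assoc}) now holds for all reduced double partitions.
When the outer $E$ has arity at least $2$, it has been imposed. In arity $1$ it
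says that $c$ is an algebra map, and in arity $0$ that $\sigma=1$ on $E_0$.

For (b), note that $W \to V$ creates colimits of shape $J$. A given variable of
$x$ lies in exactly one block of each partition. So by induction each summand
in (\ref{eq:def}) preserves colimits of shape $J$ in that variable, and hence
so does the colimit $Px$.

\emph{Empty blocks.} These are dealt with by deleting them. Let $T_1,\dots,T_k$
be objects of $V$, some of which equal $E_0$ and are marked. Let $w_i$ be
$1:E_0 \to E_0$ if $T_i$ is marked and $u:T_i \to E_1T_i$ if not, and put
\[ d = \sigma E(w) : E(T_1,\dots,T_k) \to E(T_i : T_i \textnormal{ unmarked}). \]
This is natural in the unmarked entries, and is the identity if none is marked.
On $\opE\limits_i\opE\limits_j T_{ij}$, with some of the $T_{ij}$ marked, we
have
\begin{equation}\label{eq:d1}
d\sigma = \sigma\sigma E(E(w)) = \sigma E(\sigma E(w)) = \sigma E(d).
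\end{equation}
On $E(E(s_1),\dots,E(s_k))$, where the $s_i$ are sequences in $V$ and $E(s_i)$
is marked just when $s_i$ is empty, we have
\begin{equation}\label{eq:d2}
\sigma d = \sigma\sigma E(w) = \sigma E(\sigma w) = \sigma.
\end{equation}
Given any partition, mark the $Px_i$ for which $x_i$ is empty, and define
$c=\bar{c}d$, where $\bar{c}$ is the map already attached to the reduced
partition that remains. For a single empty block this is the algebra structure
$\sigma$ of $E_0$. Finally
\begin{align*}
c\sigma &= \bar{c}\,d\,\sigma = \bar{c}\,\sigma\,d\,E(d)
  && \textnormal{by (\ref{eq:d1}) and (\ref{eq:d2})} \\
&= \bar{c}\,E(\bar{c})\,d\,E(d)
  && \textnormal{by the reduced case} \\
&= \bar{c}\,d\,E(\bar{c})\,E(d) = cE(c)
  && \textnormal{by naturality of $d$,}
\end{align*}
where the last line uses that $\bar{c}=1$ when $x_i$ is empty.
\end{proof}

We can now define an $E$-category $\fr x$ with objects $0,\dots,n$. Its hom
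from $i$ to $j$ is $P(X_{i+1},\dots,X_j)$ if $i \leq j$, and is the initial
object otherwise. A weakly increasing path is the same thing as a partition of
a block of $x$, and composition along it is $c$. Along any other path the
domain of composition is initial by distributivity, as is the domain of any
axiom involving that path. So the axioms hold by lemma(\ref{lem:P})(a). A
morphism $g:x \to y$ of $W^n$ gives an $E$-functor $\fr g:\fr x \to \fr y$ with
hom maps $P(g)$, and a block $z$ of $x$ gives an \emph{inclusion}
$\fr z \to \fr x$ whose hom maps are identities.

\begin{lemma}\label{lem:free}
Let $a=(a_0,\dots,a_n)$ be a path in an $E$-category $A$, and let
$(f_1,\dots,f_n):x \to A[a]$ be a morphism of $W^n$. Then exactly one
$E$-functor $\fr x \to A$ has object map $i \mapsto a_i$ and has $f_i$ as its
hom map from $i-1$ to $i$.
\end{lemma}
\begin{proof}
Such an $E$-functor consists of a map $f_y:Py \to A(a_i,a_j)$ for each block
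$y=(X_{i+1},\dots,X_j)$, prescribed on blocks of length $1$, such that
\begin{equation}\label{eq:functor}
f_y\,c = \kappa E(f_{y_1},\dots,f_{y_k})
\end{equation}
for all partitions of $y$. We first show, by induction on the length of $y$,
that (\ref{eq:functor}) for reduced partitions has a unique solution. The case
$k=0$ says that $f_y=\kappa$ when $y$ is empty. The case $k=1$ says that $f_y$
is an algebra map, and in length $1$ this is given. Let $y$ have length at
least $2$. The right hand sides of (\ref{eq:functor}) for $k \geq 2$ are
algebra maps, and they coequalise the pair in (\ref{eq:def}) because
\[ \kappa E(f)\sigma = \kappa\sigma E(E(f)) = \kappa E(\kappa E(f))
= \kappa E(f)E(c), \]
the last step being the inductive hypothesis. So they induce a unique algebra
map $f_y$ as required.

Now take any partition of $y$. Each $f_{y_i}$ factors as $\kappa E(f)w_i$,
where $E(f)$ means $E_1(f_{y_i})$ if $y_i$ is non-empty and the identity of
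$E_0$ otherwise. Therefore
\[ \kappa E(f) = \kappa E(\kappa)E(E(f))E(w) = \kappa\sigma E(E(f))E(w)
= \kappa E(f)d = f_y\bar{c}d = f_yc. \qedhere \]
\end{proof}

\section{The lifting theorem}\label{sec:lifting}

Freeness lets every $E$-category compose along $P$, and the substitution of $P$
will be this composition in $\fr x$. For a path $a=(a_0,\dots,a_n)$ in an
$E$-category $A$, let $\varepsilon_a:\fr{A[a]} \to A$ be the $E$-functor that
lemma(\ref{lem:free}) associates to the identity of $A[a]$. Denote its hom map
from $0$ to $n$, which is a morphism of $W$, by
\[ \kappa' : P(A[a]) \to A(a_0,a_n). \]

\begin{lemma}\label{lem:kappa}
\begin{enumerate}
\item[(a)] The maps $\kappa'$ form the only family $P(A[a]) \to A(a_0,a_n)$
which is the identity for paths of length $1$ and satisfies
$\kappa'c = \kappa E(\kappa')$ for all partitions of all $A[a]$.
\item[(b)] Every $E$-functor $h:A \to B$ satisfies $h\kappa' = \kappa'P(h)$.
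\end{enumerate}
\end{lemma}
\begin{proof}
We use the uniqueness in lemma(\ref{lem:free}) three times. First, the
restriction of $\varepsilon_a$ along the inclusion of a block is
$\varepsilon_b$ for the corresponding subpath $b$. So the hom maps of
$\varepsilon_a$ are instances of $\kappa'$, and the equation in (a) says that
$\varepsilon_a$ is an $E$-functor. Second, any family as in (a) defines
$E$-functors $\fr{A[a]} \to A$, and these must be the $\varepsilon_a$. Third,
$h\varepsilon_a = \varepsilon_{ha}\fr h$, which gives (b).
\end{proof}

A partition of $x$ is a weakly increasing path from $0$ to $n$ in $\fr x$. We
define
\[ \sigma' : P(Px_1,\dots,Px_k) \to Px \]
to be $\kappa'$ for this path.

\begin{proposition}\label{prop:existence}
$(P,\sigma')$ is a distributive functor operad on $W$, and
$(A,\kappa) \mapsto (A,\kappa')$ is an isomorphism
$\Enrich E \iso \Enrich P$ over $\ca GW$.
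\end{proposition}
\begin{proof}
Apply lemma(\ref{lem:kappa})(b) to three kinds of $E$-functor. For $\fr g$ it
says that $\sigma'$ is natural. For inclusions it says that $\kappa'$ is an
instance of $\sigma'$ along every weakly increasing path in $\fr x$. For
$\varepsilon_a$ it says that
\[ \kappa'\sigma' = \kappa'P(\kappa') \]
in any $E$-category, and in $\fr x$ this reads
$\sigma'\sigma'=\sigma'P(\sigma')$. The map $\sigma'$ is the identity for the
partition with one block by lemma(\ref{lem:kappa})(a), and for the partition
into singletons because $\varepsilon_{(0,1,\dots,n)}$ is the identity of
$\fr x$. Thus $P$ is a functor operad, distributive by lemma(\ref{lem:P})(b),
and we have a functor $\Enrich E \to \Enrich P$ over $\ca GW$.

Write $q:E(x) \to Px$ for the map $c$ of the partition into singletons. By
lemma(\ref{lem:kappa})(a) we have $\kappa'q=\kappa$, and in particular
$\sigma'q=c$. So $\kappa'$ determines $\kappa$, and since $q$ is natural, a
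morphism of $W$-graphs that preserves $\kappa'$ preserves $\kappa$. Hence our
functor is injective on objects and fully faithful.

Given a $P$-category $(A,\gamma)$, put $\kappa=\gamma q$. Then
\begin{equation}\label{eq:gamma}
\gamma c = \gamma\sigma'q = \gamma P(\gamma)q = \gamma qE(\gamma)
= \kappa E(\gamma).
\end{equation}
Composing with $E(q)$, and using the case $cE(q)=q\sigma$ of (\ref{eq:assoc}),
gives $\kappa\sigma=\kappa E(\kappa)$. For a path of length $1$ we have
$\gamma=1$, so that $\kappa$ is the given algebra structure on the hom. Thus
$(A,\kappa)$ is an $E$-category with the same underlying $W$-graph, and
$\kappa'=\gamma$ by (\ref{eq:gamma}) and lemma(\ref{lem:kappa})(a).
\end{proof}

Uniqueness amounts to the uniqueness of free objects. This is the
structure-semantics argument of \cite{BCW11}, carried out on sequences only.

\begin{proposition}\label{prop:uniqueness}
Let $(F,\tau)$ be a distributive functor operad on $W$ and let
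$\Phi:\Enrich F \to \Enrich E$ be an isomorphism.
\begin{enumerate}
\item[(a)] If $\Phi$ is over $\ca GW$, then $F \iso P$ as multitensors on $W$.
\item[(b)] If $\Phi$ is over $\ca GV$, then there is an automorphism $\Theta$
of $W$ over $V$ such that the transport of $F$ along $\Theta$ is isomorphic to
$P$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $\gamma$ for composition in $F$-categories, and define an $F$-category
$\fr x_F$ in the same way as $\fr x$, with $F$ and $\tau$ in place of $P$ and
$c$. Among $F$-categories it has the universal property of
lemma(\ref{lem:free}). Indeed composition along $(i,i+1,\dots,j)$ in $\fr x_F$
is the identity, which forces the hom map from $i$ to $j$ to be
$\gamma F(f_{i+1},\dots,f_j)$; and these maps form an $F$-functor because
$\tau$ is natural and $\gamma\tau=\gamma F(\gamma)$.

(a): Identify $F$-categories with $E$-categories via $\Phi$. Then $\fr x$ and
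$\fr x_F$ have the same universal property, so there is a unique isomorphism
$\theta:\fr x \to \fr x_F$ which is the identity on objects and on the homs
$X_i$. By the uniqueness in lemma(\ref{lem:free}) these isomorphisms commute
with inclusions and with the functors induced by morphisms of sequences. So
their hom maps are the components of natural isomorphisms
$\theta:P_n \to F_n$, with $\theta=1$ for $n=1$. For a path $a$ in $A$, the
functor $\fr{A[a]}_F \to A$ given by the identity of $A[a]$ has $\gamma$ as its
hom map from $0$ to $n$, and its composite with $\theta$ is $\varepsilon_a$.
Hence $\kappa'=\gamma\theta$ in every $A$. Applying lemma(\ref{lem:kappa})(b)
to $\theta:\fr x \to \fr x_F$ now gives
$\theta\sigma' = \kappa'P(\theta) = \tau\theta P(\theta)$, so $\theta$ is an
isomorphism of multitensors.

(b): For $X \in W$, the hom from $0$ to $1$ of $\Phi\fr X_F$ is an algebra
$\Theta X$ with the same underlying object as $X$, and this defines a functor
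$\Theta:W \to W$ over $V$. For objects $a,b$ of an $F$-category $A$, apply
$\Phi$ to the $F$-functor $\fr{A(a,b)}_F \to A$ given by the identity. One
finds that the identity in $V$ is an algebra map
$\Theta(A(a,b)) \to (\Phi A)(a,b)$, so these algebras are equal. That is,
$\Phi$ lies over $\ca G\Theta$. In the same way, using $\fr X$, the inverse
$\Phi^{-1}$ lies over $\ca G\Theta'$ for a functor $\Theta'$ over $V$. Every
algebra is a hom of some $F$-category and of some $E$-category, so
$\Theta'=\Theta^{-1}$. Now (a) applies to the transport of $F$ along $\Theta$.
\end{proof}

\begin{theorem}[Lifting theorem \cite{BCW11}]\label{thm:lift}
Suppose that $V$ is cocomplete, $\lambda$ is a regular cardinal, and $E$ is a
distributive $\lambda$-accessible multitensor on $V$. Then $V^{E_1}$ carries a
functor operad $E'$ such that
\begin{enumerate}
\item $E'$ is distributive, and
\item $\Enrich{E'} \iso \Enrich E$ over $\ca GV$, indeed over
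$\ca G(V^{E_1})$.
\end{enumerate}
It is $\lambda$-accessible. It is also unique: a distributive functor operad
$F$ on $V^{E_1}$ with $\Enrich F \iso \Enrich E$ over $\ca G(V^{E_1})$ is
isomorphic to $E'$, and if $\Enrich F \iso \Enrich E$ merely over $\ca GV$,
then the lax monoidal categories $(V^{E_1},F)$ and $(V^{E_1},E')$ are
isomorphic over $V$.
\end{theorem}
\begin{proof}
By proposition(\ref{prop:coeq}) the category $V^{E_1}$ has coequalisers. Take
$E'=P$. Then (1) and (2) are proposition(\ref{prop:existence}), accessibility
is lemma(\ref{lem:P})(b), and uniqueness is
proposition(\ref{prop:uniqueness}).
\end{proof}

\begin{remark}
Existence and uniqueness have been proved for every distributive multitensor on
a category with coproducts such that $V^{E_1}$ has coequalisers. No
accessibility is required of $E$ in that case, and the argument involves no
transfinite step.
\end{remark}

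In \cite{BCW11} condition (2) is stated over $\ca GV$, while the proof of
uniqueness works over $\ca G(V^{E_1})$, as does the definition of a lift in
\cite{BCW09}. We have covered both readings, and the automorphism $\Theta$
which separates them cannot be omitted.

\begin{example}
Let $K$ be a group and $S$ a $K$-set. On $\Set$ take $E_0=S$,
$E_1=K \times (-)$ and $E_n=\emptyset$ for $n \geq 2$. The lift is the functor
operad $F^S$ on $K$-sets with $F^S_0=S$ and $F^S_n=\emptyset$ for $n \geq 2$.
Restriction along an automorphism $\alpha$ of $K$ gives
$\Enrich{F^S} \iso \Enrich{F^{\alpha^*S}}$ over $\ca G\Set$. But for
$K=C_2 \times C_2$, $S=K/(C_2 \times 1)$ and $\alpha$ the swap, the $K$-sets
$S$ and $\alpha^*S$ are not isomorphic.
\end{example}

\appendix

\section{Coequalisers of algebras}\label{sec:coeq}

The following result is classical; see Kelly \cite{Kel80}, and Barr
\cite{Barr70} for earlier work. The proof is the usual chain construction,
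arranged in the manner of the algebraic chains of Koubek and Reiterman
\cite{KR79} (see also \cite{Bou}).

\begin{proposition}\label{prop:coeq}
If $V$ is cocomplete and $(R,\eta,\mu)$ is a monad on $V$ preserving
$\lambda$-filtered colimits, then $V^R$ has coequalisers.
\end{proposition}
\begin{proof}
Let $f,g$ be parallel algebra maps into $(B,b)$. We define a chain
$(Q_\alpha)_{\alpha \leq \lambda}$ in $V$ with connecting maps
$j_{\beta,\alpha}$, and epimorphisms $v_\alpha:RQ_\alpha \to Q_{\alpha+1}$ with
$j_{\alpha,\alpha+1}=v_\alpha\eta$. Put $Q_0=B$ and $v_0=eb$, where
$e:B \to Q_1$ is the coequaliser of $f$ and $g$ in $V$. At limit ordinals take
colimits. For $0<\alpha<\lambda$ let $v_\alpha$ be the universal map out of
$RQ_\alpha$ such that
\begin{equation}\label{eq:chain}
v_\alpha R(j_{\beta,\alpha}) = v_\alpha\eta\, j_{\beta+1,\alpha}v_\beta
\qquad\quad
v_\alpha R(j_{\beta,\alpha})\mu = v_\alpha R(j_{\beta+1,\alpha}v_\beta)
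\end{equation}
for all $\beta<\alpha$. Write $Q=Q_\lambda$ and $j_\alpha=j_{\alpha,\lambda}$.
Both $R$ and $R^2$ preserve the colimit $Q$. By the first equation the
$v_\alpha$ form a map of chains, so there is a unique $r:RQ \to Q$ with
$rR(j_\alpha)=j_{\alpha+1}v_\alpha$. Then $r\eta j_\alpha=j_\alpha$, and the
second equation with $\alpha=\beta+1$ gives
$r\mu R^2(j_\beta)=rR(r)R^2(j_\beta)$. So $(Q,r)$ is an algebra. Moreover
$j_0f=j_0g$, and $j_0$ is an algebra map since $rR(j_0)=j_1eb=j_0b$.

Let $h:(B,b) \to (C,s)$ be an algebra map with $hf=hg$. There is a unique
cocone $h_\alpha:Q_\alpha \to C$ with $h_0=h$ and
$h_{\alpha+1}v_\alpha=sR(h_\alpha)$. Indeed $h_1$ is given by $h_1e=h$. For
$\alpha>0$, substituting $sR(h_\alpha)$ for $v_\alpha$ turns (\ref{eq:chain})
into
\[ sR(h_\beta)=h_{\beta+1}v_\beta \qquad\qquad
s\mu R^2(h_\beta)=sR(s)R^2(h_\beta), \]
which hold. This defines $h_{\alpha+1}$, and
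$h_{\alpha+1}j_{\alpha,\alpha+1}=sR(h_\alpha)\eta=h_\alpha$. Finally a map
$h':Q \to C$ is an algebra map just when
$h'j_{\alpha+1}v_\alpha=sR(h'j_\alpha)$ for all $\alpha<\lambda$. So
$h_\lambda$ is the unique algebra map with $h_\lambda j_0=h$.
\end{proof}

\end{document}
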